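\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{braidthm}{Theorem \ref{thm:braid}}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\xs}{\xi_{std}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short construction of a universal transverse knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rodr\'iguez-Viorato that some transverse knot in $(S^3,\xs)$ is universal for contact branched coverings. Given a transverse link $L$ presented as a closed $m$-braid, we write down a knot $K$ as a closed $(2m+3)$-braid, together with a contact covering of $(S^3,\xs)$ by itself that is branched along $K$ and has $L$ in the preimage of $K$.
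\end{abstract}

\maketitle

\section{Introduction}

A link in $S^3$ is \emph{universal} when every closed orientable 3-manifold covers $S^3$ with that link as branch set. W.~Thurston \cite{Thurston} found the first example in 1982. Hilden, Lozano and Montesinos \cite{HLM83} then obtained a universal knot, by showing that every link lies in the preimage of a knot under a branched covering $S^3\to S^3$; see also \cite{HLM04}.

By work of J.~Gonzalo \cite{Gonzalo}, H.~Geiges \cite{Geiges97}, and \"Ozt\"urk and Niederkr\"uger \cite{ON}, a covering branched along a transverse link carries a well-defined contact structure. A transverse link in the standard contact sphere $(S^3,\xs)$ is called \emph{universal} if every closed contact 3-manifold is obtained from it in this way. M.~Casey \cite{Casey} asked whether such links exist and ruled out the figure-eight knot; S.~Zapata \cite{Zapata} has since ruled out infinitely many twist knots.

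R.~Casals and J.~Etnyre \cite{CE} constructed a universal transverse link and asked for a knot. J.~Rodr\'iguez-Viorato \cite{RV} answered their question with the two theorems below. The purpose of this paper is to give a simpler proof of them.

\begin{thm}\label{thm:universal}
Some transverse knot in $(S^3,\xs)$ is universal.
\end{thm}

\begin{proof}
By \cite[Theorem 1.1]{CE}, there is a transverse link $L$ such that every closed contact 3-manifold admits a contact covering $\varphi'\colon(M,\xi)\to(S^3,\xs)$ branched along $L$. Let $\varphi$ and $K$ be given by Theorem \ref{thm:main} for this $L$. Then $\varphi\circ\varphi'$ is branched along $K$. It is a contact covering because $\varphi$ is a local contactomorphism near $L$.
\end{proof}

As in \cite{RV}, the real content is the next statement, which holds for all transverse links and does not depend on \cite{CE}.

\begin{thm}\label{thm:main}
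For every transverse link $L$ in $(S^3,\xs)$ there are a transverse knot $K$ and a contact covering $\varphi\colon(S^3,\xs)\to(S^3,\xs)$ branched along $K$ such that $L\subset\varphi^{-1}(K)$. Moreover, $\varphi$ is unramified along $L$.
\end{thm}

The proof in \cite{RV} lowers the number of components of the branch set by one at a time. Each round uses a tree glued from $4m+2$ paths, a factorization into pure braid generators, and a case analysis of lifted arcs recorded in three tables. Here a single covering suffices, and the lifted arcs are found in a few lines. Two choices make this possible. First, the covering has a rotational symmetry. This lets us start from a torus knot as branch set and change it only by pure braids, so that it is connected throughout. Second, all the strands of $L$ are placed over the \emph{same} branch point. A full twist downstairs then produces a half-twist of these strands, and half-twists generate every braid.

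We keep the framework of \cite{RV}: open books with disk pages, coverings described by colored trees, and a chosen subset of strands upstairs whose surplus is absorbed by positive stabilizations. The device of rerouting an arc around another branch point to make its full twist liftable is also used there. The lifting of powers of half-twists is standard \cite{MP}. The fact that circling a simple branch point exchanges two preimages by a half-twist is the usual braid monodromy, as in \cite{Rudolph}. No result of \cite{RV} is assumed.

Section \ref{sec:contact} reduces Theorem \ref{thm:main} to the following statement about braids, which is a form of \cite[Theorem 4.1]{RV}.

\begin{braidthm}
Let $\beta$ be a braid on $m\ge2$ strands. There are a branched covering between disks and a liftable braid on $2m+3$ strands, whose closure is a knot, such that the lift has an unramified sub-braid obtained from $\beta$ by conjugations and positive stabilizations.
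\end{braidthm}

Section \ref{sec:tree} describes the covering and its symmetry. Section \ref{sec:braids} introduces the arcs along which we twist and proves Theorem \ref{thm:braid}.

\section{From contact coverings to braids}\label{sec:contact}

Let $\varphi\colon M\to N$ be branched along a link transverse to $\xi=\ker\alpha$. Take positively oriented coordinates $(x,y)$ normal to the ramification locus, and a cutoff function $\chi$ equal to $1$ near that locus. For small $\varepsilon>0$,
\begin{equation}\label{eq:induced}
\varphi^*\alpha+\varepsilon\chi\cdot(x\,dy-y\,dx)
\end{equation}
is a contact form, and its kernel is well defined up to isotopy \cite{Gonzalo,Geiges97,ON}. When $M$ carries this \emph{induced} structure, $\varphi$ is a \emph{contact covering}.

\subsection{Braids and transverse links}

Mark $N$ equally spaced points on a circle concentric with a round disk $D$, and number them counterclockwise. We regard the braid group $B_N$ as the mapping class group of this marked disk relative to its boundary. The generator $\sigma_i$ is the counterclockwise half-twist along the circular arc from the $i$th point to the next. Let $R_\vartheta$ be the rotation by $\vartheta$, tapered to the identity across a thin collar of $\partial D$. Then $R_{2\pi/N}$ represents $\delta_N=\sigma_1\cdots\sigma_{N-1}$. We have $\delta_N\sigma_i=\sigma_{i+1}\delta_N$ for $i\le N-2$, and
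\[
\delta_N^N=(\sigma_{N-1}\cdots\sigma_1)^N=\Delta_N^2
\]
is the central full twist.

The standard open book of $S^3\subset\mathbb{C}^2$ has binding $\{w=0\}$, and its pages are the disks on which $\theta=\arg w$ is constant. The closure of a braid, placed close to the circle $\{z=0\}$, is positively transverse to the pages and to $\xs$. We call it the \emph{transverse closure}. Write $b\nearrow b'$ if $b'$ is obtained from $b$ by a sequence of conjugations and positive stabilizations $B_N\ni g\mapsto g\sigma_N\in B_{N+1}$.

\begin{thm}[Bennequin \cite{Bennequin}; see also \cite{OS}]\label{thm:bennequin}
Every transverse link in $(S^3,\xs)$ is transversely isotopic to the transverse closure of a braid. If $b\nearrow b'$, then the transverse closures of $b$ and $b'$ are transversely isotopic.
\end{thm}

The next lemma is a version of the familiar symmetry $T(p,q)=T(q,p)$ of torus links; compare \cite[Proposition 2.1]{dPP}. We regard $B_m$ as the subgroup of $B_N$ on the first $m$ strands.

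\begin{lem}\label{lem:stab}
For $b\in B_m$ and $n\geq1$ we have $b\,\Delta_m^{2n}\nearrow b\,\delta_{nm}^{\,m}$.
\end{lem}

\begin{proof}
Let $N\ge m$. Using $\delta_{N+1}=\delta_N\sigma_N$ and $\sigma_{i+1}\delta_{N+1}=\delta_{N+1}\sigma_i$, induction on $j\le m$ gives
$\delta_{N+1}^{\,j}=\delta_N^{\,j}\,\sigma_N\sigma_{N-1}\cdots\sigma_{N-j+1}$.
Hence
\[
b\,\delta_{N+1}^{\,m}=b\,\delta_N^{\,m}\,\sigma_N\,u,\qquad\text{where } u=\sigma_{N-1}\cdots\sigma_{N-m+1}\in B_N,
\]
and so $b\,\delta_N^{\,m}u\nearrow b\,\delta_{N+1}^{\,m}$. Put $\gamma=\sigma_{m-1}\cdots\sigma_1\in B_m$. Since $\delta_N^N$ is central, $u=\delta_N^{N-m}\gamma\,\delta_N^{m-N}=\delta_N^{-m}\gamma\,\delta_N^{\,m}$. Thus $b\,\gamma\,\delta_N^{\,m}\nearrow b\,\delta_{N+1}^{\,m}$ for every $b\in B_m$. Iterating gives $b\,\gamma^{nm-m}\delta_m^{\,m}\nearrow b\,\delta_{nm}^{\,m}$, and the left side is $b\,\Delta_m^{2n}$.
\end{proof}

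\subsection{Coverings of open books}

Let $\phi\colon E\to D$ be a branched covering between disks, with branch set $P$. A braid $f$ of $(D,P)$ is \emph{liftable} if $\phi\circ\tilde f=f\circ\phi$ for some $\tilde f\colon E\to E$ equal to the identity near $\partial E$. The lift $\tilde f$ is a braid of $(E,\phi^{-1}(P))$. If $Q\subset\phi^{-1}(P)$ is invariant under $\tilde f$, forgetting the other points gives a \emph{sub-braid} of $\tilde f$, an element of the braid group $B(E,Q)$.

The map $\phi\times\mathrm{id}$ descends to the mapping tori of $\tilde f$ and $f$, and extends without branching over the bindings of the corresponding open books. Both open books have disk pages. We identify each with the standard one, in such a way that the closures $\widetilde K$ of $\tilde f$ and $K$ of $f$ are the transverse closures. The result is a covering $\varphi\colon S^3\to S^3$, branched along $K$, that takes pages to pages and has $\varphi^{-1}(K)=\widetilde K$.

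The following fact is standard. It combines Casey's description of the lifted open book \cite[Section 3.4]{Casey} with Giroux's uniqueness argument for supported contact structures \cite{Giroux}. We include the proof because the link has to be followed along.

\begin{prop}\label{prop:contact}
There is a diffeomorphism $g$ of $S^3$, isotopic to the identity, such that $\varphi\circ g\colon(S^3,\xs)\to(S^3,\xs)$ is a contact covering and $g^{-1}(\widetilde K)$ is transversely isotopic to $\widetilde K$.
\end{prop}

\begin{proof}
Let $\alpha_0$ be the standard contact form, and let $\alpha_1$ be the form \eqref{eq:induced} for $\alpha=\alpha_0$, with $(x,y)$ coordinates along the pages. Both forms are positive on the binding and on $\widetilde K$, and both $d\alpha_0$ and $d\alpha_1$ are positive on the open pages. For $\alpha_1$ this holds because $\varphi$ preserves the open books and is a local diffeomorphism off the ramification locus, where the added term supplies the positivity.

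Let $r=|w|$ and $\eta=h(r)\,d\theta$, where $h$ is nondecreasing, equal to $r^2$ near $0$, and constant outside a thin neighborhood of the binding. For any convex combination $\alpha$ of $\alpha_0$ and $\alpha_1$,
\[
(\alpha+s\eta)\wedge d(\alpha+s\eta)=\alpha\wedge d\alpha+s\,\bigl(h\,d\theta\wedge d\alpha+\alpha\wedge dh\wedge d\theta\bigr),
\]
and the coefficient of $s$ is a positive volume form. So, for large $S$, the polygonal path through $\alpha_0$, $\alpha_0+S\eta$, $\alpha_1+S\eta$, $\alpha_1$ consists of contact forms, all positive on $\widetilde K$. Gray's theorem gives an isotopy $g_t$ that pulls their kernels back to $\xs$, and $g_t^{-1}(\widetilde K)$ is a transverse isotopy. Take $g=g_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:bennequin}, $L$ is transversely isotopic to the closure of some $\beta\in B_m$, and after a positive stabilization we may assume $m\ge2$. Theorem \ref{thm:braid} and Proposition \ref{prop:contact} give a contact covering of $(S^3,\xs)$ by itself, branched along a transverse knot $K$. By Theorem \ref{thm:bennequin} again, the preimage of $K$ has an unramified sublink transversely isotopic to $L$. Transverse isotopies extend to ambient contact isotopies \cite[Theorem 2.6.12]{Geiges08}. After precomposing the covering with a contactomorphism, this sublink is therefore $L$ itself. \qed

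\section{A covering described by a tree}\label{sec:tree}

Fix $m\ge2$ and put
\[
n=2m+3,\qquad k=nm+1.
\]
Let $D\subset\mathbb{C}$ be the disk of radius $2$. For $j\in\Z/n$, let $p_j=e^{2\pi\sqrt{-1}\,j/n}$ and let $\kappa_j$ be the radial segment from $p_j$ to $\partial D$.

\subsection{The tree and the covering}

Let $G$ be the tree with a central vertex $o$ and $n$ \emph{legs} of length $m$, indexed by $\ell\in\Z/n$. Its edges are colored by elements of $\Z/n$, leg $\ell$ being
\[
o\ \overset{\ell+2}{\rule[.5ex]{2.6em}{.4pt}}\ (\ell,1)\ \overset{\ell+3}{\rule[.5ex]{2.6em}{.4pt}}\ (\ell,2)\ \overset{\ell+4}{\rule[.5ex]{2.6em}{.4pt}}\ \cdots\ \overset{\ell+m+1}{\rule[.5ex]{3.4em}{.4pt}}\ (\ell,m).
\]
See Figure \ref{fig}. Every color appears once at $o$. Any other vertex meets either one color or two consecutive colors.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\scriptsize]
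\draw (0,0) circle (2.4);
\foreach \x in {0,...,8}{
  \draw[dashed,gray] ({40*\x}:1.4)--({40*\x}:2.4);
  \fill ({40*\x}:1.4) circle (1.4pt);
  \node at ({40*\x}:2.68) {$\kappa_{\x}$};
}
\draw[thick] plot[smooth] coordinates
 {(0:1.4) (18:1.85) (40:2.0) (60:1.7) (68:1.15) (95:1.0) (120:1.4)};
\draw[thick] plot[smooth] coordinates
 {(0:1.4) (22:1.6) (40:1.68) (53:1.4) (60:0.8) (120:0.65) (160:1.4)};
\node at (-9:1.25) {$p_0$};
\node at (100:1.25) {$a_1$};
\node at (120:0.38) {$a_2$};
\begin{scope}[xshift=5.8cm]
\foreach \x in {0,...,8}{
  \draw (0,0)--({40*\x}:2.4);
  \foreach \y in {1,2,3}{
    \fill ({40*\x}:{0.6+0.6*\y}) circle (1.4pt);
    \pgfmathtruncatemacro{\edgecol}{mod(\x+\y+1,9)}
    \node[fill=white,inner sep=0.6pt] at ({40*\x}:{0.3+0.6*\y}) {$\edgecol$};
  }
}
\fill (0,0) circle (1.8pt);
\node at (2.15,-0.32) {leg $0$};
\end{scope}
\end{tikzpicture}
\caption{The case $m=3$, $n=9$. Left: the cuts $\kappa_j$ and the arcs $a_i$ of Section \ref{sec:arcs}. Right: the tree $G$.}
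\label{fig}
\end{figure}

Take one copy of $D$, called a \emph{sheet}, for each of the $k$ vertices. For each edge of color $j$, slit its two sheets along $\kappa_j$ and glue them crosswise. This gives a $k$-fold covering $\phi\colon E\to D$ branched over $p_0,\dots,p_{n-1}$, with one ramification point of index two for each edge. The surface $E$ is connected and has Euler characteristic $k-(k-1)=1$, so it is a disk.

The sheets $(\ell,1),\dots,(\ell,m)$ form a disk $E_\ell$, attached to the central sheet along an arc lying over $\kappa_{\ell+2}$. The disks $E_\ell$ are pairwise disjoint. Let $q_{\ell,r}$ be the point over $p_\ell$ in the sheet $(\ell,r)$. It is unramified, since leg $\ell$ has no edge of color $\ell$. We follow the $nm$ points
\[
Q=\{q_{\ell,r}: \ell\in\Z/n,\ 1\le r\le m\}.
\]
Thus the points of $Q$ over $p_\ell$ are exactly the $m$ preimages of $p_\ell$ in $E_\ell$.

\subsection{Lifting the rotation}

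\begin{lem}\label{lem:rotation}
The braid $\delta_n^k$ has a lift $\widetilde R$ that preserves $Q$. Let $A$ be an embedded arc in the interior of $E_0$ that runs from $q_{0,1}$ to $q_{0,m}$ through the points $q_{0,r}$ in order. Then $(E,Q)$ can be identified with the standard disk with $nm$ marked points so that $\widetilde R$ represents $\delta_{nm}^{\,m}$ and the half-twists along the successive subarcs of $A$ are $\sigma_1,\dots,\sigma_{m-1}$.
\end{lem}

\begin{proof}
The automorphism $(\ell,r)\mapsto(\ell+1,r)$ of $G$ adds $1$ to every color. Hence the rigid rotation of $D$ by $2\pi/n$ lifts to a map $\rho$ of order $n$, which rotates the central sheet and sends $E_\ell$ to $E_{\ell+1}$ and $q_{\ell,r}$ to $q_{\ell+1,r}$.

On a collar of $\partial E$, choose polar coordinates in which $\phi$ multiplies angles by $k$. There $\rho$ is a rotation. It has order $n$ and moves each of the $n$ arcs $E_\ell\cap\partial E$ to the next, so its angle is $2\pi/n$. Let $\widetilde R$ be $\rho$, with this angle tapered to zero across the collar. Then
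\[
\phi\circ\widetilde R=R_{2\pi k/n}\circ\phi .
\]
This holds on the collar by the choice of coordinates, and elsewhere because $k\equiv1\pmod n$. So $\widetilde R$ is a lift of $\delta_n^k$.

The group generated by $\rho$ acts freely away from the center of the central sheet. Therefore $E\to E/\rho$ is the $n$-fold cyclic covering of a disk branched at one point. Since $A\subset E_0$ is disjoint from its translates, it embeds in $E/\rho$ and misses the branch point. The same is true for the standard disk with $nm$ marked points, its rotation by $2\pi/n$, and the circular arc through its first $m$ points. Any two arcs in the interior of an annulus are isotopic. Hence some orientation-preserving homeomorphism between the two quotients matches the branch points, the collar coordinates, and the two arcs with their marked points. Lifting it gives the required identification, under which $\widetilde R$ becomes $R_{2\pi/n}=\delta_{nm}^{\,m}$.
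\end{proof}

\subsection{Lifting full twists}

Let $a\subset D$ be an arc joining two branch points and missing the others. Its preimage is a union of $k$ \emph{lifts}, each mapped homeomorphically onto $a$.

\begin{lem}\label{lem:twist}
Suppose that no lift of $a$ has both ends ramified. Then each component of $\phi^{-1}(a)$ is either a \emph{single arc} (one lift) or a \emph{double arc} (two lifts joined at a ramification point). The full twist along $a$ lifts to the product of the full twists along the single arcs and the half-twists along the double arcs.
\end{lem}

\begin{proof}
Two lifts meet at each ramification point over $\partial a$, and lifts meet nowhere else. This gives the first claim. The full twist turns a thin disk around $a$ through $2\pi$. A component of the preimage of this disk covers it with degree one or two, and is accordingly turned through $2\pi$ or $\pi$.
\end{proof}

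\section{Every braid inside the preimage of a knot}\label{sec:braids}

\begin{thm}\label{thm:braid}
Let $\beta$ be a braid on $m\ge2$ strands. There are a branched covering between disks and a liftable braid on $2m+3$ strands, whose closure is a knot, such that the lift has an unramified sub-braid obtained from $\beta$ by conjugations and positive stabilizations.
\end{thm}

The covering is the map $\phi$ of Section \ref{sec:tree}. We first describe the twists that will write $\beta$ into the disk $E_0$.

\subsection{The arcs $a_i$}\label{sec:arcs}

For $1\le i\le m-1$, let $a_i$ be an arc that starts at $p_0$, passes outside $p_1$, enters the unit disk between $p_1$ and $p_2$, and stays inside it until it ends at $p_{i+2}$. Its interior crosses $\kappa_1$ once and misses all the other cuts. We draw these arcs so that they meet only at $p_0$, as in Figure \ref{fig}. Let $T_i\in B_n$ be the full twist along $a_i$.

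\begin{prop}\label{prop:arcs}
The braid $T_i$ has a lift $\widetilde T_i$ that preserves $Q$. In $B(E,Q)$, this lift is the half-twist along a component $\tilde a_i$ of $\phi^{-1}(a_i)$, which joins $q_{0,i}$ to $q_{0,i+1}$ in the interior of $E_0$.
\end{prop}

We prove this in Section \ref{sec:proofarcs}, after deducing the theorem.

\subsection{Proof of Theorem \ref{thm:braid}}

\subsubsection*{Step 1. The branch set}
Write $\beta\,\Delta_m^{-2n}\in B_m$ as a word $W(\sigma_1,\dots,\sigma_{m-1})$, and put
\begin{equation}\label{eq:knot}
f=W(T_1,\dots,T_{m-1})\cdot\delta_n^{\,k}\ \in B_n .
\end{equation}
The $T_i$ are pure braids and $k\equiv1\pmod n$. So $f$ induces an $n$-cycle, and its closure is a knot.

\subsubsection*{Step 2. The sub-braid upstairs}
By Lemma \ref{lem:rotation} and Proposition \ref{prop:arcs}, $f$ lifts to
$\tilde f=W(\widetilde T_1,\dots,\widetilde T_{m-1})\cdot\widetilde R$,
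and every factor preserves $Q$. The arcs $\tilde a_i$ can meet only over $p_0$, that is, at their endpoints. Hence $A=\tilde a_1\cup\dots\cup\tilde a_{m-1}$ is an arc as in Lemma \ref{lem:rotation}. With the identification given there, the sub-braid of $\tilde f$ on $Q$ is
\[
W(\sigma_1,\dots,\sigma_{m-1})\cdot\delta_{nm}^{\,m}=\beta\,\Delta_m^{-2n}\,\delta_{nm}^{\,m}.
\]
It is unramified, and $\beta\nearrow\beta\,\Delta_m^{-2n}\,\delta_{nm}^{\,m}$ by Lemma \ref{lem:stab}. \qed

\begin{rem}
Number the points $p_0,p_1,\dots$ as strands $1,2,\dots$. Then $T_i=g_i\sigma_1^2g_i^{-1}$ with $g_i=\sigma_{i+2}^{-1}\cdots\sigma_3^{-1}\sigma_2$. So \eqref{eq:knot} is an explicit braid word for the knot $K$ of Theorem \ref{thm:main}. The covering has degree $k=(m+1)(2m+1)$, and all its ramification indices are at most two.
\end{rem}

\subsection{Proof of Proposition \ref{prop:arcs}}\label{sec:proofarcs}

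Put $c=i+2$, so that $3\le c\le m+1$. The lift of $a_i$ that starts over $p_0$ in a sheet $s$ ends over $p_c$ in a sheet $s'$. If $s$ meets an edge of color $1$, then $s'$ is the other end of that edge; otherwise $s'=s$. The initial point is ramified exactly when $s$ meets the color $0$, and the final point exactly when $s'$ meets the color $c$.

\subsubsection*{The twist lifts}
Suppose that both ends of a lift are ramified. Then $s'$ meets the color $c$, and it also meets the color $0$ (if $s'=s$) or the color $1$ (if $s'\neq s$). Modulo $n$, neither $0$ nor $1$ is equal or consecutive to $c$, so $s'=o$. It follows that $s=(-1,1)$, the neighbor of $o$ along the color $1$. But this vertex meets only the colors $1$ and $2$, a contradiction. Hence Lemma \ref{lem:twist} applies and gives the lift $\widetilde T_i$.

\subsubsection*{Its effect on $Q$}
The points of $Q$ over $a_i$ are the $q_{0,r}$ and the $q_{c,r}$. The colors on legs $0$ and $c$ lie between $2$ and $c+m+1\le n-1$, so neither leg carries the color $0$ or $1$. In particular, a lift that starts or ends in a sheet of one of these legs stays in that sheet. There are two cases.
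\begin{itemize}
\item The lift ending at $q_{c,r}$ starts over $p_0$ in the sheet $(c,r)$. Its initial point is unramified and is not in $Q$.
\item The lift starting at $q_{0,r}$ ends over $p_c$ in the sheet $(0,r)$. Its final point is not in $Q$. It is ramified exactly when $r$ is $i$ or $i+1$, because the edge of color $c$ in leg $0$ joins $(0,i)$ to $(0,i+1)$.
\end{itemize}
Thus exactly one double arc $\tilde a_i$ meets $Q$, and it joins $q_{0,i}$ to $q_{0,i+1}$. It lies in the interior of $E_0$, since $a_i$ misses $\kappa_2$. Every other component of $\phi^{-1}(a_i)$ either misses $Q$ or is a single arc containing just one point of $Q$. The twists along these other components fix $Q$ and are trivial in $B(E,Q)$. By Lemma \ref{lem:twist}, what remains of $\widetilde T_i$ is the half-twist along $\tilde a_i$. \qed

\end{document}
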